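# STABILIZATION BY FINITE C\*-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Karoubi's stabilized Witt groups of a C\*-algebra agree with its topological K-theory up to 2-torsion. We show that this torsion disappears after tensoring with uncountably many copies of the Jiang–Su algebra $\mathcal Z$, an operation which preserves the unit and the traces. Algebraic K-theory with finite coefficients then becomes topological in every degree. The same holds for ultrapowers of $\mathcal Z$-stable algebras, and for these algebras themselves the comparison maps are split surjective. With integer coefficients a trace is an obstruction, and an ideal of operators carries a Bott element exactly when it contains an operator with geometrically decreasing eigenvalues.

**1.** Let $A$ be a real or complex C\*-algebra, with or without unit. We write $K_n(A)$, $n\in\mathbf Z$, for its algebraic K-groups and ${}_\varepsilon\mathcal W_n(A)$ for the stabilized Witt groups of [8], obtained from hermitian K-theory by inverting the Bott element $u_2$. They satisfy excision [8, Theorem 3] and become topological K-theory after tensoring with $\mathbf Z'=\mathbf Z[1/2]$ [8, §8]. There are thus two comparison maps

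$$c:K_n(A;\mathbf Z/m)\longrightarrow K_n^{top}(A;\mathbf Z/m),\qquad \sigma:{}_1\mathcal W_n(A)\longrightarrow K_n^{top}(A)\otimes\mathbf Z',$$

and the kernel and cokernel of $\sigma$ are 2-primary torsion groups. For $A=\mathbf C$, neither map is surjective in degree $-2$.

Let $\mathcal K$ be the algebra of compact operators. Karoubi's conjecture [7], proved by Suslin and Wodzicki [16], states that the algebraic and topological K-groups of $A\otimes\mathcal K$ coincide in all degrees. The real case and the hermitian analogue are in [9]. Hence $c$ and $\sigma$ are bijective for stable algebras. Cortiñas and Phillips [2] extended the K-theoretic statement to properly infinite algebras.

These proofs need room for infinitely many orthogonal copies of a projection, which a finite trace forbids. Rosenberg [13] conjectured that $c$ is nevertheless always bijective for $n\geq1$. This is known for commutative algebras, by Fischer and Prasolov, and for certain algebras of type I [13]. The periodic L-groups of a C\*-algebra are computed in [10], but they do not involve the negative K-groups on which $\mathcal W$ depends.

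**2.** We regard complex algebras as real ones and take tensor products over $\mathbf R$, except for products of two complex algebras. Let $U_q$ be the infinite tensor product of copies of $M_q(\mathbf R)$, and put

$$Z=\{g\in C([0,1],U_2\otimes U_3)\ :\ g(0)\in U_2\otimes1,\ g(1)\in1\otimes U_3\}.$$

The Jiang–Su algebra $\mathcal Z$ [6] contains $Z$ as a unital subalgebra [12]. It is simple, unital, nuclear and isomorphic to its own countable tensor power. It has a unique trace, and $A\to A\otimes\mathcal Z$ induces an isomorphism on topological K-theory. A complex algebra is **$\mathcal Z$-stable** if $A\cong A\otimes\mathcal Z$. Examples are the UHF algebras and the irrational rotation algebras.

We call $A$ **saturated** if the inclusion of every separable C\*-subalgebra $B$ extends to a homomorphism $B\otimes Z\to A$. This is a variant of a notion in [4]. There are two main sources of examples.

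- For any complex $A$, the algebra $A\otimes\mathcal Z^{\otimes\aleph_1}$ is saturated, since a separable subalgebra involves only countably many factors. It has the same topological K-groups and the same traces as $A$.
- If $A$ is $\mathcal Z$-stable, then $\ell^\infty(A)/c_0(A)$ and the ultrapowers of $A$ are saturated. Indeed, write $A=A\otimes\mathcal Z\otimes\mathcal Z\otimes\cdots$ and take countably many bounded sequences. For each $k$, choose a factor $\mathcal Z$ whose unit ball commutes up to $1/k$ with the $k$-th terms of the first $k$ sequences. These choices define the required copy of $\mathcal Z$.

**3. THEOREM.** *Let $n\in\mathbf Z$ and $m\geq2$.*

**a) Saturated algebras.** *If $A$ is saturated, then $c$ and $\sigma$ are isomorphisms:*

$$K_n(A;\mathbf Z/m)\cong K_n^{top}(A;\mathbf Z/m),\qquad {}_1\mathcal W_n(A)\cong K_n^{top}(A)\otimes\mathbf Z'.$$

**b) $\mathcal Z$-stable algebras.** *If $A$ is $\mathcal Z$-stable, then $c$ and $\sigma$ are split surjective.*

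*Proof.* Call a sequence of functors $E_n$, $n\in\mathbf Z$, from C\*-algebras to abelian groups a **negligible theory** if it has the following properties.

(i) An extension of C\*-algebras induces a natural long exact sequence.

(ii) The corner inclusions $A\to M_r(A)$ induce isomorphisms.

(iii) $E_*(A\otimes\mathcal K)=0$ for every $A$.

(iv) All the groups $E_n(A)$ are killed by one integer $N\geq1$.

We shall use two such theories. The first consists of the mod $m$ homotopy groups of the fibre of the map of nonconnective spectra $K(A)\to K(A\otimes\mathcal K)$. Property (i) is excision with finite coefficients for $\mathbf Q$-algebras [17]. Property (ii) follows from (i) and Morita invariance, and (iv) holds with $N=m^2$. By the theorems of [16] and [9] recalled in §1, property (iii) holds and these groups are the relative groups of $c$.

The second is $\mathcal W_n(A;\mathbf Z/2^r)$, defined by means of the spectrum representing ${}_1\mathcal W$ ([8, Remark 5], [15]). Properties (i), (ii) and (iv) hold for the same reasons, using excision for $\mathcal W$. By [9], the hermitian K-groups of $A\otimes\mathcal K$ are the topological ones. Therefore $\mathcal W_*(A\otimes\mathcal K)=\mathcal W_*^{top}(A\otimes\mathcal K)$, which is a $\mathbf Z'$-module by [8, §8]. This gives (iii). The relative groups of $\sigma$ are the direct limits of these groups over $r$.

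Theorem 4 below shows that $A\to A\otimes Z$ induces zero on every negligible theory. It thus induces zero on the relative groups of $c$ and of $\sigma$.

a) The ring $A$ is the filtered union of its separable C\*-subalgebras $B$, and $A\otimes\mathcal K$ is the union of the $B\otimes\mathcal K$. Since $K$ and $\mathcal W$ commute with filtered colimits of rings, a relative class of $A$ comes from some $B$. The inclusion of $B$ factors through $B\otimes Z$, so the class is zero.

b) Let $\iota:A\to A\otimes\mathcal Z$ be the first factor inclusion. It is bijective on topological K-theory and zero on the relative groups. Every topological class of $A\otimes\mathcal Z$ therefore has zero boundary in the relative group. So $c$ is surjective for $A\otimes\mathcal Z$, and hence for $A$.

Moreover, $\iota_*$ kills the kernel of $c$, which is the image of a relative group. It thus induces a map

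$$K_n^{top}(A;\mathbf Z/m)\longrightarrow K_n(A\otimes\mathcal Z;\mathbf Z/m)$$

whose composite with $c$ is bijective. This splits $c$ for $A\otimes\mathcal Z\cong A$. The argument for $\sigma$ is identical. ∎

**4. THEOREM.** *Let $E$ be a negligible theory and $A$ any C\*-algebra. The maps*

$$E_n(A)\longrightarrow E_n(A\otimes U_q)\quad(q\geq2),\qquad E_n(A)\longrightarrow E_n(A\otimes Z)$$

*induced by $a\mapsto a\otimes1$ are zero.*

*Proof.* We use two standard consequences of (i) and (ii). First, if $\varphi,\psi:A\to B$ have orthogonal images, then $(\varphi+\psi)_*=\varphi_*+\psi_*$.

Second, let $v$ be a partial isometry in the multiplier algebra of $B$ with $v^*v\psi=\psi$. Then $(v\psi v^*)_*=\psi_*$. To see this, conjugate $M_2(\psi)$ by $\operatorname{diag}(1,v)$. The resulting homomorphism restricts to $\psi$ and $v\psi v^*$ on the two diagonal corners, and the two corner inclusions induce the same isomorphism.

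*A telescope.* Embed each $M_k(A)$ as the upper left corner of $A\otimes\mathcal K$. Let $P$ be the C\*-algebra of sequences $(x_k)_{k\geq1}$, with $x_k\in M_k(A)$, which converge in $A\otimes\mathcal K$. Let $I$ be the ideal of sequences tending to zero. Taking the limit gives an extension

$$0\longrightarrow I\longrightarrow P\longrightarrow A\otimes\mathcal K\longrightarrow0,$$

so $E_n(I)\cong E_n(P)$ by (iii). Consider the homomorphisms

$$s(x_1,x_2,\dots)=(0,x_1,x_2,\dots),\qquad d(a)=(a,a,\dots),\qquad j(a)=(a,0,0,\dots).$$

The shift $s$ preserves $P$ and $I$, and $d$ is the orthogonal sum of $j$ and $sd$. Given $\alpha\in E_n(A)$, let $z\in E_n(I)$ be the element corresponding to $d_*\alpha\in E_n(P)$. Then

$$j_*\alpha=z-s_*z\quad\text{in }E_n(I).\tag{1}$$

*Placing the telescope under a finite trace.* Replacing $q$ by a power does not change $U=U_q$. We may therefore assume that $N$ divides $q^2(q-1)$.

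Let $\tau$ be the normalized trace of $U$. Projections in matrix algebras over $U$ are classified, and compared, by their traces, which are the nonnegative elements of $\mathbf Z[1/q]$. Since

$$\sum_{k\geq1}k\,q^{-k-1}=(q-1)^{-2}\leq1,$$

there are homomorphisms $\varphi_k:M_k(\mathbf R)\to U$ with mutually orthogonal images and with $\tau(\varphi_k(e_{11}))=q^{-k-1}$. Put $r_l=\sum_{k\leq l}\varphi_k(1)$, and let $B\subset U$ be the closure of the union of the $r_lUr_l$. Define

$$f:I\longrightarrow A\otimes B,\qquad f(x)=\sum_k(\mathrm{id}\otimes\varphi_k)(x_k).$$

The series converges because its terms are orthogonal and tend to zero.

Let $\psi_k:M_k(\mathbf R)\to M_q(U)$ be the direct sum of $q$ copies of the restriction of $\varphi_{k+1}$. The projections $\psi_k(e_{11})$ and $\varphi_k(e_{11})\oplus0$ have the same trace. Hence there is a partial isometry $v_k\in M_q(U)$ with

$$v_k^*v_k=\psi_k(1),\qquad v_k\psi_kv_k^*=\varphi_k\oplus0.$$

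The $v_k$ have mutually orthogonal initial projections and mutually orthogonal final projections. Moreover, $r_lv_k=v_kr_l=0$ for $k>l$. So $v=\sum v_k$ converges strictly to a partial isometry in the multiplier algebra of $M_q(B)$. The element $1\otimes v$ conjugates the direct sum of $q$ copies of $fs$ to $f\oplus0$. Consequently

$$f_*=q\,f_*s_*.\tag{2}$$

Equations (1) and (2) give

$$f_*j_*\alpha=(q-1)\,f_*s_*z.$$

Now $fj(a)=a\otimes\varphi_1(1)$, and the unit of $U$ is the sum of $q^2$ orthogonal projections equivalent to $\varphi_1(1)$. The image of $\alpha$ in $E_n(A\otimes U)$ is therefore a multiple of $q^2(q-1)$. It vanishes by (iv).

*Passage to $Z$.* Put $S=C_0(]0,1[)$. Evaluation at the endpoints gives an extension

$$0\longrightarrow A\otimes S\otimes U_2\otimes U_3\longrightarrow A\otimes Z\longrightarrow(A\otimes U_2)\oplus(A\otimes U_3)\longrightarrow0.$$

By the case just proved, the image of $\alpha$ in $E_n(A\otimes Z)$ dies in the quotient. It thus comes from a class $\beta$ of the ideal.

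Let $Z_1$ be defined like $Z$, with $U_2\otimes U_2$ and $U_3\otimes U_3$ in place of $U_2$ and $U_3$. The first factor inclusions give a unital homomorphism $Z\to Z_1$. On the ideals, the induced map has the form $C\to C\otimes U_6$, $x\mapsto x\otimes1$, so it kills $\beta$. Thus $\alpha$ vanishes in $E_n(A\otimes Z_1)$. Since $Z_1\cong Z$, the theorem follows. ∎

**5. Remark.** The algebra $P$ is a discrete form of L. G. Brown's mapping telescope. The passage from UHF algebras to $Z$ follows Winter's method [18]. The additional point is that (2) replaces the infinite sum of an Eilenberg swindle by a geometric series of finite trace.

Theorem 3 proves Rosenberg's conjecture for saturated algebras, and extends it to all degrees. It does not settle the conjecture in general. In particular, we have not proved that $c$ or $\sigma$ is injective for a separable $\mathcal Z$-stable algebra. The argument shows only that their kernels are exactly those of the maps induced by $A\to A\otimes\mathcal Z$.

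The next theorem shows that the coefficients in Theorem 3 cannot be removed. The vanishing of $K_{-1}$ for von Neumann algebras is in [13].

**6. THEOREM.** *If $M$ is a von Neumann algebra, then $K_{-2}(M)=0$. Consequently, let $A$ be a unital $\mathcal Z$-stable algebra with a tracial state $\tau$, and assume that $K_1^{top}(A)$ is torsion free. Put $\Gamma=\tau(K_0(A))$. Then the $m$-torsion subgroup of $K_{-3}(A)$ surjects onto $\Gamma/m\Gamma$ for every $m$.*

For instance, $K_{-3}(\mathcal Z)$ contains elements of every finite order, and so does $K_{-3}$ of an irrational rotation algebra.

*Proof.* Let $R=M\,\overline\otimes\,\mathcal B(\ell^2)$, and let $F$ be the algebraic two-sided ideal generated by $e=1\otimes e_{11}$. An element belongs to $F$ if and only if its right support does. Indeed, it can be written $a(1\otimes1_r)b$ for some $r$ exactly when this support is subequivalent to some $1\otimes1_r$.

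It follows that $F$ is the filtered union of the rings $pRp$, where $p\geq e$ runs through the projections of $F$. Each of these contains $M=eRe$ as a full corner, so $K_*(F)\cong K_*(M)$. The ring $R$ admits infinite sums and has trivial K-theory. Thus

$$K_{-2}(M)\cong K_{-1}(R/F).$$

Let $x\in R$ have right support $p$. For $y\in R$, the operators $xy$ and $py$ have the same kernel, so one lies in $F$ if and only if the other does. The right annihilator of $x$ in $R/F$ is therefore generated by $1-p$. The same argument applies to matrices, since $(M_r(R),M_r(F))\cong(R,F)$.

The kernel of a map between finitely generated free $R/F$-modules is thus a direct summand. Hence the finitely presented modules form an abelian category in which every object has projective dimension at most one. Its bounded derived category is that of the finitely generated projective modules. Since $K_{-1}$ vanishes for every small abelian category [14], we get $K_{-1}(R/F)=0$.

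For the second assertion, $\tau$ extends to the von Neumann algebra generated by its GNS representation. The composite $K_{-2}(A)\to K_0(A)\to\Gamma$ is therefore zero. On the other hand, Theorem 3 b) gives a surjection

$$K_{-2}(A;\mathbf Z/m)\longrightarrow K_0(A)/m\longrightarrow\Gamma/m\Gamma.$$

It factors through the quotient by $K_{-2}(A)/m$, which is the $m$-torsion subgroup of $K_{-3}(A)$. ∎

**7.** An integral Bott element therefore needs infinite room, and one may ask how much. Let $\mathcal B$ be the algebra of bounded operators on a separable complex Hilbert space, and let $J\subset\mathcal K$ be a two-sided ideal of $\mathcal B$, not necessarily closed. The comparison map

$$K_{-2}(J)\longrightarrow K_{-2}^{top}(\mathcal K)=\mathbf Z$$

sends the class of an idempotent Laurent polynomial in two variables to its Chern number on the torus. It is surjective for the Schatten ideals; see [3] and its references to Karoubi and Wodzicki. It is zero for the operators of finite rank, which is the impossibility of strictly local Chern insulators discussed in [11].

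**8. THEOREM.** *The map $K_{-2}(J)\to\mathbf Z$ is surjective if $J$ contains $\operatorname{diag}(2^{-k})_{k\geq1}$, and is zero otherwise.*

*Proof.* The ideal $J_0$ generated by this operator consists of the operators whose singular values are $O(e^{-bk})$ for some $b>0$. By taking finite direct sums, we see that $J\supset J_0$ as soon as $J$ contains an operator whose singular values are at least $e^{-bk}$, for some $b$ and all large $k$. Below, $C$ denotes constants which do not depend on $k$.

*Existence over $J_0$.* Consider an integral operator on $L^2(\mathbf R)$ whose kernel is entire in the first variable and satisfies

$$|\kappa(x+i\xi,y)|\leq Ce^{-b(x^2+y^2)+C\xi^2}.\tag{3}$$

Such an operator lies in $J_0$. Indeed, replace $\kappa$ by the first $k$ terms of its Taylor series in $x$ when $|x|\leq\delta\sqrt k$, and by zero elsewhere. This gives an operator of rank at most $k$. For small $\delta$, Cauchy's estimate on the circle of radius $2\delta\sqrt k$ shows that the Hilbert–Schmidt error decreases exponentially in $k$.

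Let $g(x)=\pi^{-1/2}\int_{-\infty}^xe^{-u^2}du$ and $D=-i\,d/dx$. Put $X=g(x)$ and $Y=g(D)$. The kernel of $[X,Y]$ is

$$\frac{i}{2\pi}\,\frac{g(x)-g(y)}{x-y}\,e^{-(x-y)^2/4}.$$

The difference quotient is the mean of $g'$ on the segment from $y$ to $x$, so this kernel satisfies (3). The kernel of $e^{-x^2/2}e^{-D^2/2}$ also satisfies (3), and $g(1-g)\leq Ce^{-x^2/2}$. Thus $[X,Y]$ and $X(1-X)Y(1-Y)$ belong to $J_0$. We obtain a homomorphism

$$\Lambda=\mathbf C[x,y]/\big(x(1-x)y(1-y)\big)\longrightarrow\mathcal B/J_0.$$

Modulo $\mathcal K$, it extends to $C(\Sigma)$, where $\Sigma$ is the boundary of the unit square. The map $K_{-1}(\Lambda)\to K_{-1}^{top}(C(\Sigma))=\mathbf Z$ is surjective. To see this, compare the Mayer–Vietoris sequences for the horizontal and the vertical sides.

The trace formula of [5] and [1] states that $2\pi i\operatorname{tr}[X,Y]$ is, up to sign, the integral of an integrable function on the plane which equals the index of $X+iY-\lambda$ outside the essential spectrum. Here the trace is $i/2\pi$, so the index inside the square is $\pm1$. The composite $K_{-1}(\Lambda)\to K_{-1}(\mathcal B/J_0)\to K_{-2}(J_0)\to\mathbf Z$ is therefore surjective.

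*An inequality.* Write $t_j=e^{z_j}$ and $z=x+i\theta$, with $x,\theta\in\mathbf R^2$. Let $\Pi(t)$ be a holomorphic idempotent $k\times k$ matrix on $|x|\leq\rho$, with $\|\Pi\|\leq e^L$ and with Chern number $\nu\neq0$. We claim that

$$\rho^2\leq CkL.\tag{4}$$

If $\Pi$ has rank $r$, then $\Lambda^r\Pi$ is an idempotent of rank one. Locally it is $v\otimes w$, with $v,w$ holomorphic and $w(v)=1$. The function

$$u=\log|v|^2+\log|w|^2$$

is globally defined and satisfies $0\leq u\leq2kL$. The form $\omega=\frac i{2\pi}\partial\bar\partial\log|v|^2$ is also globally defined, and $0\leq\omega\leq\frac i{2\pi}\partial\bar\partial u$.

The integral of $\omega$ on each torus $x=\text{constant}$ is $\pm\nu$. The coefficients of a positive form are bounded by its trace. Hence $1\leq|\nu|\leq C\Delta\bar u(x)$, where $\bar u$ is the mean of $u$ over $\theta$. Multiplying by a cutoff function $\chi(x/\rho)$ and integrating by parts gives (4).

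*Necessity.* A class of $K_{-2}(J)$ has the form $[e]-[e_0]$, where

$$e=e_0+\sum a_\alpha t^\alpha$$

is an idempotent Laurent polynomial, $e_0$ is a constant orthogonal projection, and the $a_\alpha$ lie in $J$. We have absorbed the matrix size into the Hilbert space. Suppose that the Chern number $\nu$ is nonzero.

Put $h_0=\sum(a_\alpha^*a_\alpha+a_\alpha a_\alpha^*)$ and $h=h_0+(2e_0-1)h_0(2e_0-1)$. This positive element of $J$ commutes with $e_0$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be its eigenvalues. Let $Q$ be the projection on the first $k$ eigenvectors, chosen so that $Q$ commutes with $e_0$. Both $\|a_\alpha(1-Q)\|^2$ and $\|(1-Q)a_\alpha\|^2$ are at most $\lambda_{k+1}$. For some $b\geq1$ depending only on the degree of $e$, the $k\times k$ matrix $p=QeQ$ satisfies

$$\|p\|\leq Ce^{b|x|},\qquad\|p-p^2\|=\|Qe(1-Q)eQ\|\leq C\lambda_{k+1}e^{2b|x|}.$$

Suppose that $\rho\geq1$ and $C\lambda_{k+1}e^{2b\rho}\leq1/8$. Then

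$$\Pi=\tfrac12+(p-\tfrac12)\big(1-4(p-p^2)\big)^{-1/2}$$

is a holomorphic idempotent on $|x|\leq\rho$, of norm at most $Ce^{b\rho}$. For large $k$, the idempotent $\Pi+e_0(1-Q)$ is arbitrarily close to $e$ on the torus $x=0$. So $\Pi$ has Chern number $\nu$, and (4) gives $\rho\leq Ck$.

It follows that $\lambda_{k+1}\geq e^{-Ck}$ for all large $k$. Hence $J\supset J_0$. ∎
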